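\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Fq{{\mathbb F}_q}
\def\eps{\varepsilon}
\newcommand{\id}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Weight Hierarchy of Grassmann Codes]{Optimal Schubert Unions and the Weight Hierarchy of Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $\ell$ and all sufficiently large $m$, we determine the complete weight hierarchy of the Grassmann code $C(\ell,m)$ over every finite field. Geometrically, this is the maximum number of rational points on a linear section of the Grassmannian in each codimension. The answer is an explicit recursion, which comes from a structure theorem for the Schubert unions with the most points. For $\ell=3$, each higher weight is the minimum of six explicit polynomials in $q$. The lower bound on $m$ depends on $\ell$ alone.
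\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $m$ over $\Fq$, and let $G_{\ell,m}\subset\PP(\bigwedge^\ell V)$ be the Grassmannian of its $\ell$-dimensional subspaces. By duality we may assume $2\ell\le m$. How many rational points can a linear section of $G_{\ell,m}$ of given codimension have? The associated Grassmann code $C(\ell,m)$ has length $n={m\brack\ell}_q$ and dimension $k=\binom m\ell$, and the question asks for its higher weights
$$
d_r=d_r(C(\ell,m))=n-\max_{\operatorname{codim}L=r}|L\cap G_{\ell,m}(\Fq)|\qquad(0\le r\le k).
$$

Put $\delta=\ell(m-\ell)$ and $\mu=m-\ell+1$. Nogin \cite{N} (see also \cite{GL}) and Hansen, Johnsen and Ranestad \cite{HJR} showed, respectively, that
\begin{equation}\label{known}
d_r=q^\delta+\dots+q^{\delta-r+1}\quad\text{and}\quad d_{k-r}=n-(1+\dots+q^{r-1})\qquad(r\le\mu).
\end{equation}
For $\ell=2$, Ghorpade, Patil and Pillai \cite{GPP} found the next weight at each end:
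\begin{equation}\label{gpp}
d_{\mu+1}=d_\mu+q^{\delta-2}\quad\text{and}\quad d_{k-\mu-1}=d_{k-\mu}-q^2 .
\end{equation}
It was conjectured in \cite{HJR} that every $d_r$ is attained by a Schubert union, that is, a union of Schubert varieties for a common flag. Ghorpade, Johnsen, Patil and Pillai \cite{GJPP} deduced the case $\ell=2$ from Patil's thesis. Using the analysis of optimal Schubert unions begun in \cite{HJR}, they expressed $d_r(C(2,m))$, for large $q$, as the minimum of two explicit polynomials. For $\ell\ge3$ we know of no published values beyond \eqref{known}.

The problem thus has two parts: reducing to Schubert unions, and finding the best Schubert union. The reduction follows from a short degeneration argument, which we include. It leaves at least $2^{k/(\delta+1)}$ Schubert unions to be examined. This paper is about the second part.

To state the result, write $N(a,b)=\binom{a+b}{a}$ and $W(a,b)={a+b\brack a}_q$, both being $0$ for $b=-1$, and let
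$$
P_a(c,b)=\{\lambda\in\Z^a: b\ge\lambda_1\ge\dots\ge\lambda_a\ge0,\ \lambda_1\ge c\}.
$$
Define $H_a(c,b;K)$ to be $0$ if $K=0$, and $-\infty$ if $K<0$ or $K>|P_a(c,b)|$. In all other cases let $H_1(c,b;K)=q^c+\dots+q^{c+K-1}$, and for $a\ge2$ let $H_a(c,b;K)$ be the largest of the numbers
\begin{gather}
q^cH_{a-1}(0,c;K),\label{R1}\\
q^cW(a-1,c)+H_a\big(c+1,b;K-N(a-1,c)\big),\label{R2}\\
\begin{split}
&W(a-1,x)-W(a-1,c-1)+H_{a-1}(x+1,b;K')\\
&\hspace{9em}+q^aH_a\big(\max\{c-1,0\},x-1;K''\big),
\end{split}\label{R3}
\end{gather}
where $c-1\le x\le b$ and $K'+K''=K-N(a-1,x)+N(a-1,c-1)$. Our main result (Theorem \ref{main}) is that there is a number $m_0(\ell)$ such that
\begin{equation}\label{mainformula}
d_r(C(\ell,m))=n-H_\ell(0,m-\ell;k-r)\quad\text{for all $m\ge m_0(\ell)$, all $q$ and all $r$.}
\end{equation}
This gives the whole hierarchy in $O(\ell m^3k^2)$ arithmetic operations. For $\ell=3$ we go further and name six Schubert unions, one of which is optimal (Theorem \ref{three}). We also show that the first and last $\binom{m-1}{\ell-1}$ weights of $C(\ell,m)$ come from $C(\ell-1,m-1)$ (Corollary \ref{stable}). Hence, for each $\ell\ge3$ and large $m$, the six polynomials give $\binom{\mu+2}{3}$ weights at each end, and \eqref{gpp} holds unchanged. The proof is by compactness, and gives no numerical value of $m_0(\ell)$ for $\ell\ge3$.

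The optimization involved is to maximize $\sum q^{|\lambda|}$ over order ideals of partitions of a given size. With $|\lambda|$ in place of $q^{|\lambda|}$, it becomes the Kleitman--West problem. There, two orders suffice for $\ell=2$ (Ahlswede and Katona \cite{AK}), while the natural extension fails for $\ell=3$ (Ahlswede and Cai \cite{AC}). A continuous relaxation was used by Harper \cite{H}, and uniform asymptotics were recently obtained by Zeng \cite{Z}. We also begin with a continuous problem, in Section \ref{sec:shape}. Sections \ref{sec:fill} and \ref{sec:structure} turn its solution into an exact statement.

\section{Linear Sections and Ideals of Partitions}

Integer vectors are compared entrywise. The \emph{rank} $|\lambda|$ of a vector is the sum of its entries, and the \emph{weight} of a set $X$ is $w(X)=\sum_{\lambda\in X}q^{|\lambda|}$. An \emph{ideal} of a poset is a subset closed downwards, and an \emph{upper subset} is one closed upwards. The ideal generated by $\lambda$ is $\id\lambda$. An ideal $I$ is \emph{optimal} if its weight is the largest possible for its size. In that case $|I'|\le|I|$ implies $w(I')\le w(I)$ for every ideal $I'$, with equality only if $|I'|=|I|$.

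We shall often use the \emph{chain bound}: in a graded poset whose least element has rank $c$, the $j$th smallest rank in an ideal is at most $c+j-1$. So no weight is lost if the ideal is replaced by a chain of consecutive ranks starting at $c$ or higher. There is a dual statement for upper subsets.

For $j\le c$, let $P_a^j(c,b)$ be defined like $P_a(c,b)$, with $\lambda_a\ge j$ in place of $\lambda_a\ge0$. The \emph{slice} $x$ consists of the vectors with $\lambda_1=x$. Put $L(a,b)=P_a(0,b)$. This poset has size $N(a,b)$ and weight $W(a,b)$. Let $F_a(c,b;K)$ be the weight of an optimal ideal of size $K$ in $P_a(c,b)$.

Let $e_1,\dots,e_{a+b}$ be a basis of $\Fq^{a+b}$. For $I\subseteq L(a,b)$, let $E_I$ be the span of the vectors $e_\lambda=e_{\lambda_a+1}\wedge\dots\wedge e_{\lambda_1+a}$ with $\lambda\in I$. For a subspace $E$ of $\bigwedge^a\Fq^{a+b}$, let $g(E)$ be the number of rational points of the Grassmannian in $\PP(E)$. If $I$ is an ideal, then $E_I$ cuts out a Schubert union, and $g(E_I)=w(I)$ by the cell decomposition \cite[Prop.~2.3]{HJR}.

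The next proof realizes combinatorial shifting as a degeneration. This is a known device; see Woodroofe \cite{W}. The corresponding statement for Krull dimension is proved in \cite{HJR} by Borel's fixed point theorem.

\begin{lemma}\label{shift}
Let $J$ be an ideal of $L(a,b)$ and $E\supseteq E_J$ a subspace. Then there is an ideal $I\supseteq J$ with $|I|=\dim E$ and $w(I)\ge g(E)$.
\end{lemma}

\begin{proof}
Fix $j$, and let $V'$ be the span of the $e_h$ with $h\ne j$. Let $E_0=E\cap\bigwedge^aV'$, and let $E_1$ be the space of $\omega\in\bigwedge^{a-1}V'$ with $\omega\wedge e_j\in E+\bigwedge^aV'$. Then $D_jE=E_0\oplus(E_1\wedge e_j)$ has the same dimension as $E$, and the same points in $\bigwedge^aV'$.

The other points of the Grassmannian have the form $\omega\wedge(e_j+v)$, where $\omega$ represents a subspace $U\subseteq V'$ and $v\in V'/U$. For fixed $\omega$, the set of $v$ giving a point of $E$ is either empty or a coset of $\{v:\omega\wedge v\in E_0\}$. In the latter case $\omega\in E_1$, and each $v$ in this subspace gives a point of $D_jE$. Hence $g(D_jE)\ge g(E)$.

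If $E$ is fixed by $D_h$, so is $D_jE$. Applying all the $D_j$ therefore produces a subspace spanned by basis vectors $e_\lambda$. To such a subspace apply the substitution $e_j\mapsto e_j+e_h$, where $h<j$, followed by $D_h$. The effect is to replace $e_j$ by $e_h$ in each basis vector for which the result is nonzero and not already present. The total rank drops unless nothing changes, so repetition ends with $E_I$ for an ideal $I$. All these operations preserve inclusions and fix $E_J$.
\end{proof}

\begin{corollary}\label{reduction}
$d_r(C(\ell,m))=n-F_\ell(0,m-\ell;k-r)$ for $0\le r\le k$. \qed
\end{corollary}

The geometry also yields a purely combinatorial inequality. Its proof passes to a sum and an intersection, as in Dyson's transform in additive number theory.

\begin{lemma}[Absorption]\label{absorb}
Let $I$ be an ideal of $P=P_a^j(c,b)$ and $U$ an ideal of $P_a^{j'}(c',b')$, where $j'\le j$, $c'\le c$ and $b'\le b$. If $|I|+|U|\le|P|$, then $P$ has an ideal of size $|I|+|U|$ and weight at least $w(I)+w(U)$.
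\end{lemma}

\begin{proof}
We may take $b'=b$. Suppose $j'<j$. Partition $U$ according to the number of entries exceeding $j'$, and raise all entries equal to $j'$ by one. Each part becomes an ideal of $P_a^{j'+1}(\max\{c',j'+1\},b)$ without losing weight, and the parts can be absorbed in turn. So we may assume $j'=j$ and, after a translation, $j=0$.

We induct on $|U|$, the case $U=\emptyset$ being trivial. Discarding from $P$ and $I$ the slices that lie wholly in $I$, we may assume that some $\lambda\notin I$ has $\lambda_1=c$. Partition $U$ into $U\cap P$ and its slices $x<c$. Each such slice becomes an ideal of $P$ when its first entries are raised to $c$. By induction it is therefore enough to treat the case where $U$ is an ideal of $P$.

Let $J=L(a,c-1)$. Some permutation $\pi$ of $e_1,\dots,e_{a+c-1}$ takes $e_{(c,0,\dots,0)}$ to $\pm e_\lambda$, and it fixes $E_J$. Put $A=E_{J\cup I}$ and $A'=\pi E_{J\cup U}$. Then $A'\not\subseteq A$, both contain $E_J$, and
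$$g(A+A')+g(A\cap A')\ge g(A)+g(A').$$
Applied to $A+A'$ and $A\cap A'$, Lemma \ref{shift} gives ideals $I',U'$ of $P$ with $|I'|+|U'|=|I|+|U|$, $|U'|<|U|$ and $w(I')+w(U')\ge w(I)+w(U)$. The induction hypothesis completes the proof.
\end{proof}

\section{The Limiting Shape of an Optimal Ideal}\label{sec:shape}

Let $i\ge2$. For a real vector $\eta$ with $\eta_1\ge\dots\ge\eta_i\ge0$, let $v(\eta)$ be $i!$ times the volume of $\{\zeta\le\eta:\zeta_1\ge\dots\ge\zeta_i\ge0\}$. Let $\Delta$ be the set of such $\eta$ with $\eta_1\le1$. Inside a vector, an exponent denotes repetition.

\begin{lemma}\label{volume}
Let $0\le u<1$. On $\{\eta\in\Delta:|\eta|=i-u\}$, the minimum of $v$ can be attained only at the constant vector or at $(1^{i-1},1-u)$. If $u>0$ and it is attained at the latter, then $u^i>1/2$, and in particular $u>i/(i+1)$.
\end{lemma}

\begin{proof}
Assume $u>0$. The set in question is a simplex, whose vertices $\eta^{(d)}$, for $1\le d\le i$, have $i-d$ entries $1$ followed by $d$ entries $1-u/d$. By the Brunn--Minkowski inequality $v^{1/i}$ is concave, so its minimum points form a union of faces.

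Now $v(\eta^{(d)})$ is the probability of at most $i-d$ successes in $i$ independent trials with success probability $u/d$. For $1<d<i$, count only the outcomes with no success among the first $d$ trials, or with exactly one among them and a failure in the last trial. This gives
$$
v(\eta^{(d)})\ge(1+u)\Big(1-\frac ud\Big)^d\ge(1+u)\Big(1-\frac u2\Big)^2>1-u+\frac{u^2}2>e^{-u}>v(\eta^{(i)}).
$$
Moreover $v(\eta)\ge\eta_1^i-O((\eta_1-\eta_i)^2)$, so $v$ increases as we leave $\eta^{(i)}$ along the edge towards $\eta^{(1)}$. This proves the first assertion.

If $\eta^{(1)}$ is a minimum point, then $1-u^i\le e^{-u}$, so $(1-e^{-u})/u^2\le1$. The left side is decreasing and exceeds $1$ at $u=0.7$, since $e^{-0.7}<1/2$. Hence $u>0.7$ and $u^i\ge1-e^{-u}>1/2$.
\end{proof}

For the sake of an induction, we work in slightly more general posets. Fix integers $1\le i<a$. Given an integer vector
$$\sigma=(c,0^i,\sigma_{i+2},\dots,\sigma_a)\quad\text{with}\quad 0\ge\sigma_{i+2}\ge\dots\ge\sigma_a,$$
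and $b\ge c$, let $Q$ be the set of weakly decreasing $\lambda\in\Z^a$ with $\lambda\ge\sigma$ and $\lambda_1\le b$. Let $Q^\circ$ consist of those with $\lambda_h=\sigma_h$ for all $h>i+1$. We subtract $\sigma_{i+2}+\dots+\sigma_a$ from all ranks in $Q$, and identify $Q^\circ$ with $P_{i+1}(c,b)$. The slice $c$ of $Q^\circ$ is denoted by $\Sigma$, and its elements are written $(c,\nu)$ with $\nu\in L(i,c)$.

Until the end of Section \ref{sec:structure}, we consider a \emph{sequence} of data $(q,b,\sigma,K)$ with
\begin{equation}\label{standing}
b\to\infty,\qquad\liminf\frac cb>\frac i{i+1},\qquad\sigma_a=o(b),\qquad K\le N(i,c),
\end{equation}
and $I$ denotes an optimal ideal of $Q$ of size $K$. The prime power $q$ may vary arbitrarily. Assertions refer to all large terms, and we pass freely to subsequences. An assertion that holds along some subsequence of every sequence holds uniformly, since otherwise we could choose a sequence of counterexamples. We write $f\gg f'$ for $\liminf f/f'>0$.

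A set is \emph{negligible relative to} a number $D$ if all its ranks are at most $D-\eps b$ for some fixed $\eps>0$. Since $|Q|=O(b^a)$, it then weighs less than any one element of rank at least $D-o(b)$. For the same reason, the largest rank in a nonempty set $X\subseteq Q$ is $\log_qw(X)+O(\log b)$.

From here on let $i\ge2$, unless stated otherwise. The \emph{head} of $\lambda\in Q$ is $(\lambda_1,\dots,\lambda_i)$, and its \emph{tail} is $\beta=(\lambda_{i+1},\dots,\lambda_a)$. The \emph{height} of the tail is $|\beta|=\sum_{h>i}(\lambda_h-\sigma_h)$. It is at least $\beta_1=\lambda_{i+1}$. We abbreviate the tail $(z,\sigma_{i+2},\dots,\sigma_a)$ to $z$.

The \emph{block} $B(x,\beta)$ consists of the elements with first entry $x$ and tail $\beta$. It is a copy of $L(i-1,x-\beta_1)$, and its top element $(x^i,\beta)$ has rank $ix+|\beta|$. Blocks are ordered by comparing $(x,\beta)$ entrywise. A block is \emph{full} if it lies in $I$. Every block below a full block is full.

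We may assume that $b/c\to\gamma$ and $i!K/c^i\to\theta$, where $1\le\gamma<1+1/i$ and $0\le\theta\le1$. Call $I$ \emph{flat} if it has only $o(b^i)$ elements in the slice $c$, and only $o(b^i)$ elements in non-full blocks. Call $I$ \emph{concentrated at} $\eta\in\Delta$ if $v(\eta)=\theta$ and any $\lambda\in I$ of rank at least $c(1+|\eta|)-o(b)$ has the form $(c,\nu)\in\Sigma$ with $\nu/c\to\eta$.

\begin{lemma}\label{shape}
Along a subsequence, one of the following holds:
\begin{enumerate}
\item[(i)] $I$ is flat;
\item[(ii)] $I$ is concentrated at a constant vector with entries greater than $1-1/i$;
\item[(iii)] $I$ is concentrated at $(1^{i-1},1-u)$, where $0<u<1$ and $u^i>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta=0$, then $I$ is flat. Let $\theta>0$, and measure sizes in units of $c^i/i!$. Put
$$
\phi(\theta)=\max\{1+i\theta^{1/i},\ i+1-(1-\theta)^{1/i}\},\qquad\psi(\theta)=i\min\{\gamma,(1+\theta)^{1/i}\}.
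$$
Let $\xi$ be a limit of $\lambda/c$ with $\lambda\in I$. Since $|\id\lambda|=O(b^i)$, there are two kinds of limits.

For the \emph{first kind}, $\xi=(1,\eta,0,\dots,0)$ with $\eta\in\Delta$ and $v(\eta)\le\theta$. A vector $\eta$ maximizing $|\eta|$ under this constraint has $|\eta|>i-1$ and $v(\eta)=\theta$, and it minimizes $v$ for its value of $|\eta|$. By Lemma \ref{volume} it is one of the vectors in (ii) and (iii). Thus $|\xi|\le\phi(\theta)$.

For the \emph{second kind}, $\xi=(\eta,0,\dots,0)$ with $\eta\in\gamma\Delta$ and $\eta_1>1$. Counting the elements below $\lambda$ with the same tail gives $v(\eta)\le1+\theta$. If $|\eta|\ge i$, then Lemma \ref{volume} applies to $\eta/\gamma$ with $u<i/(i+1)$, and gives $v(\eta)\ge(|\eta|/i)^i$. Hence $|\xi|\le\psi(\theta)$, with equality only for constant $\eta$.

Comparison with principal ideals shows that the largest rank in $I$ is at least $c\max\{\phi(\theta),\psi(\theta)\}-o(b)$. Suppose that an element of largest rank has a limit of the first kind. Then $\eta$ is as in (ii) or (iii), and the elements of $\Sigma$ below this element make up all but $o(b^i)$ of $I$. Any $\lambda'\in I$ of the same rank up to $o(b)$ has one of the extremal limits just described. Unless $\lambda'$ lies in $\Sigma$ and has the same limit, $\id{\lambda'}$ contains $\gg b^i$ further elements. So $I$ is concentrated at $\eta$.

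Suppose now that the limit is of the second kind, so that $\psi(\theta)\ge\phi(\theta)$ and $\Lambda=\gamma^i-1>0$. We shall need the inequality
\begin{equation}\label{half}
\phi(\theta')<i(1+\theta')^{1/i}\qquad(0<\theta'\le1/2).
\end{equation}
For the first term of $\phi$, convexity gives $\int_{\theta'}^{1+\theta'}x^{1/i-1}dx>(\theta'+1/2)^{1/i-1}\ge1$. For the second, the two sides agree at $0$, and we compare derivatives using $((1+x)/(1-x))^{1-1/i}\le3^{1-1/i}<i$ for $0\le x\le1/2$.

Assume that we have found an ideal $\mathcal S$ of $s\ge0$ tails, each carried by elements $\lambda\in I$ with $\lambda/c\to(\gamma,\dots,\gamma,0,\dots,0)$, where $\gamma$ occurs $i$ times. The part $I_s$ of $I$ with other tails has limiting size $\theta_s=\theta-s\Lambda$. If $\theta_s=0$, stop.

Otherwise, $I_s$ could be replaced by consecutive blocks $B(c,\beta),B(c+1,\beta),\dots$, with $\beta$ minimal outside $\mathcal S$. So by optimality, an element of largest rank in $I_s$ has a limit $\xi$ with $|\xi|\ge\psi(\theta_s)$. The two upper bounds above apply to $\xi$ with $\theta_s$ in place of $\theta$. For $s=0$ we take the limit of the second kind already assumed. For $s\ge1$ the limit must be of the second kind, because $\phi(\theta_s)<\psi(\theta_s)$. Indeed, if $\theta_s\ge\Lambda$, then $\phi(\theta_s)<\phi(\theta)\le\psi(\theta)=\psi(\theta_s)$. If $\theta_s<\Lambda$, then $\theta_s<1/2$ and \eqref{half} applies.

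Thus $\eta$ is constant, with sum $\psi(\theta_s)$. Lower the tail of our element to a minimal one outside $\mathcal S$. If $\theta_s\ge\Lambda$, add this tail to $\mathcal S$ and repeat. If $\theta_s<\Lambda$, then the full blocks with this tail make up all but $o(b^i)$ of $I_s$, and we stop. The process ends since $\Lambda>0$. So all but $o(b^i)$ elements of $I$ lie in full blocks with boundedly many tails, and $I$ is flat.
\end{proof}

\section{Full Blocks of an Optimal Ideal}\label{sec:fill}

We now show that an optimal ideal which nearly contains $\id\tau$ may be assumed to miss elements in one face of $\id\tau$ only. Put $t=1/q$ and $\Pi_e=\prod_{h=1}^e(1-t^h)^{-1}$. Thus $\Pi_e=\sum t^{|\rho|}$, summed over partitions $\rho$ with at most $e$ parts. For every $q\ge2$ we have $\Pi_2\le8/3$ and $\Pi_e<7/2$. A \emph{cross block} is a set $\{(c,\nu)\in\Sigma:\nu_1=y\}$. It is a copy of $L(i-1,y)$.

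\begin{lemma}\label{fill}
Let $B\cong L(i-1,b')$ be a block or a cross block with $b'\gg b$ and top element $\tau$, and let $R=\id\tau\setminus I$. Let $E$ be an upper subset of $I$, disjoint from $\id\tau$, that contains every element of $I\setminus\id\tau$ lying above an element of $B$. Assume that
\begin{enumerate}
\item[(a)] $|R|\le|B|+|E|$;
\item[(b)] $w(E)\le q^{|\tau|-s}$ eventually, for every fixed $s$;
\item[(c)] if $B$ is a block, then $R$ meets at most $b'/2$ blocks.
\end{enumerate}
Then, along a subsequence, some optimal ideal of size $K$ contains $\id\tau\setminus B$ and agrees with $I$ outside $\id\tau$.
\end{lemma}

\begin{proof}
Assume $R\not\subseteq B$. Call a weight \emph{tiny} if it satisfies the bound in (b). The set of all elements with rank at most $|\tau|-s$ has tiny weight if it is taken inside $\id\tau$ and $s\to\infty$. We first note that no upper subset $R'$ of $B$ satisfies
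\begin{equation}\label{margin}
|R'|\ge\min\{|R|,|B|\}\quad\text{and}\quad w(R')\le w(R)-q^{|\tau|-O(1)}.
\end{equation}
For otherwise $((I\setminus E)\cup\id\tau)\setminus R'$ would be an ideal no larger than $I$ and of greater weight.

The vector $\tau$ has a run of $i$ equal entries, in positions $1,\dots,i$ for a block and $2,\dots,i+1$ for a cross block. For a partition $\rho$, let $\tau-\rho$ be obtained by subtracting $\rho_1$ from the last entry of this run, $\rho_2$ from the one before, and so on. Then $B=\{\tau-\rho:\rho\in L(i-1,b')\}$. Put $\tau_p=\tau-(1^p)$ and $S_p=R\cap\id{\tau_p}$. Let $B_0=B$, and for $1\le p<i$ let $B_p=\{\tau_p-\rho:\rho\in L(p,b'-1)\}$. Order the elements $\tau_p-\rho$ of $B_p$ lexicographically by $\rho$, comparing last entries first. Let $S_p'$ consist of the first $\min\{|S_p|,|B_p|\}$ of them.

\smallskip
\emph{Claim.} Let $0\le p<i$. If $|S_p|\to\infty$ and $S_p$ has two elements of rank $|\tau_p|-1$, then $w(S_p')\le w(S_p)-q^{|\tau|-O(1)}$.
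\smallskip

To prove this, divide all weights by $q^{|\tau_p|}$. Choose $e\ge1$ and a subsequence with $|S_p|=O(b^e)$ and $|S_p|/b^{e-1}\to\infty$. Then $w(S_p')\le\Pi_{e+1}$. Also, there are $\lambda\in S_p$ for which at least $e$ entries of $\tau_p-\lambda$ tend to infinity, while the others stay bounded. Subtracting any fixed weakly increasing sequence of nonnegative integers from $\tau_p$ in the last $e$ of these positions gives an element of $S_p$. So, up to a tiny error, $w(S_p)\ge\Pi_e+t$. If $e\ge2$ this suffices, because $\Pi_{e+1}-\Pi_e=t^{e+1}\Pi_{e+1}\le7t/8$.

Let $e=1$. If $S_p$ has two elements of rank $|\tau_p|-2$, the lower bound improves to $\Pi_1+t+t^2\ge\Pi_1+3t^2$, whereas $\Pi_2\le\Pi_1+8t^2/3$. Otherwise the only such element is obtained by lowering a single entry, say the $h$th. Then all elements of lower rank also differ from $\tau_p$ in that entry alone. (If one did not, lowering by one the $h$th entry and the last other entry where it differs would give a second element of rank $|\tau_p|-2$.) By (c), a single entry can be lowered by at most $b'$ within $R$. So $|S_p|\le b'+O(1)$, and for a constant $C$,
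$$w(S_p')\le\Pi_1+t^2+\dots+t^{C+1}\le\Pi_1+t-t^{C+1}.$$
This proves the claim.

\smallskip
\emph{Case 1:} $\tau_1\in R$.
\smallskip

If $R$ has a second element of rank $|\tau|-1$, put $p=0$. Otherwise, the elements of $R$ differ from $\tau$ only in the run, and so $\tau_i\in R$. In that event, pass to a subsequence along which each maximum $\max\{\rho_h:\tau-\rho\in R\}$ is bounded or tends to infinity. Let $p$ be the least $h<i$ for which it is bounded, or $p=i$ if there is none.

Let $A$ be the set of $\tau-\rho\in B$ such that $\rho$ has fewer than $p$ parts. Then $R\setminus S_p\subseteq A$, and $w(A\setminus R)$ is tiny. If $p=i$, then $R'=A=B$ satisfies \eqref{margin}, since $\tau_i\in R\setminus B$. So $p<i$.

Suppose $|S_p|\to\infty$. If $p\ge1$, then $S_p$ contains both $\tau_{p+1}$ and $\tau_p-(1)$, and $|S_p|=O(b^{p-1})\le|B_p|$. Thus, whether or not $p=0$, the claim shows that $R'=A\cup S_p'$ satisfies \eqref{margin}.

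Hence we may assume $|S_p|$ bounded. Then $S_p'$ is a chain, and $R'=(R\setminus S_p)\cup S_p'$ is an upper subset of $B$. It has the size of $R$ and, by the chain bound, no greater weight. By (b), no element of $E$ lies above an element of $S_p'$. So $(I\cup R)\setminus R'$ is an ideal with the required properties.

\smallskip
\emph{Case 2:} $\tau_1\notin R$.
\smallskip

Here $B$ is a block and $R$ consists of top elements of blocks, so $|R|\le b'/2$. The chain $R'=\{\tau-(j):0\le j<|R|\}$ has $w(R')\le w(R)$. As before, it is enough to show that no element of $E$ lies above one of its elements.

If one did, take its entrywise minimum with $\tau+(1,\dots,1)$, and lower the $i$th entry in all possible ways. This gives more than $b'-|R|\ge|R|$ elements of $E$. But then $(I\setminus E)\cup\id\tau$ is smaller than $I$ and, by (b), heavier, which is impossible.
\end{proof}

We apply this first to flat ideals. The \emph{density} of a block is the proportion of it that lies in $I$. A block is \emph{dense} if it is not full and has density at least $2/3$.

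\begin{lemma}\label{flat}
Suppose that $I$ is flat, and has as many full blocks as any optimal ideal of size $K$.
\begin{enumerate}
\item[(i)] If $B(x,\beta)$ is not full and $\eps>0$ is fixed, then the part of $I$ in the blocks $\ge B(x,\beta)$ of density at most $1-\eps$ is negligible relative to $ix$.
\item[(ii)] Every dense block is minimal among the non-full blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the slice $c$ has $o(b^i)$ elements of $I$, all tails occurring in $I$ have height $o(b)$. For blocks with such tails, the density tends to $1$ if and only if $I$ has an element of the block within rank $o(b)$ of its top. Next, suppose that $\lambda\in I$ lies in a block $\ge B(x,\beta)$, where $B(x,\beta)$ is not full. Then
\begin{equation}\label{near}
\lambda_i\gg b\quad\Longrightarrow\quad\lambda_1-x=o(b).
\end{equation}
Indeed, each slice from $x$ to $\lambda_1$ has $\gg b^{i-1}$ elements below $\lambda$ with the same tail, and they all lie in non-full blocks.

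If such a $\lambda$ has rank at least $ix-o(b)$, then $\lambda_i\ge ic-(i-1)b-o(b)\gg b$. By \eqref{near}, it is within $o(b)$ of the top of its block. This proves (i).

Suppose that (ii) fails, and let $B=B(x,\beta)$ be a maximal counterexample, with top $\tau$. The part $E$ of $I$ in the blocks strictly above $B$ is negligible relative to $ix$, by (i). By \eqref{near}, every non-full block below $B$ has first entry $x-o(b)$. So it has size $(1+o(1))|B|$, and density at least that of $B$ minus $o(1)$.

If the density of $B$ stayed below $1-\eps$, then by (i) we would gain by deleting $E$ and $I\cap B$ and filling a minimal non-full block below $B$. So the density of $B$ tends to $1$. By flatness, there are then only $o(b)$ non-full blocks below $B$.

Let $B^-$ be a non-full block covered by $B$, with top $\tau^-$, and let $T=I\cap B^-$. Fix $s$ so large that $q^s(s+1)^{-a}>1+2(2q)^a$ for all $q\ge2$. We claim that $T$ has an element of rank at least $|\tau^-|-s$. If not, delete $E$ and $I\cap B$ from $I$, and add all $\nu\le\tau^-$ such that $\nu\le\lambda+(s,\dots,s)$ for some $\lambda\in T$. The result is an ideal.

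In a block $\le B^-$, subtracting $s$ from the entries $2,\dots,i$ maps all but $O(b^{i-2})$ elements of this ideal injectively to elements of $I$ in the same block. So only $o(b^{i-1})$ elements have been added, fewer than were deleted. Taking entrywise minima with $\tau^-$ shows that $w(I\cap B)\le(2q)^aw(T)$, so the deleted weight is at most $2(2q)^aw(T)$. On the other hand, each element of $T$ lies below an element of $B^-$ of rank exactly $s$ higher, and each of these arises at most $(s+1)^a$ times. So the new ideal has weight at least $q^s(s+1)^{-a}w(T)$ in $B^-$. This contradicts optimality and proves the claim.

Consequently, each non-full block strictly below $B$ misses only $O(b^{i-2})$ elements, and $|\id\tau\setminus I|=o(b^{i-1})$. Lemma \ref{fill} now gives an optimal ideal with more full blocks than $I$, a contradiction.
\end{proof}

\begin{lemma}\label{conc}
In case {\rm(ii)} of Lemma \ref{shape}, let $y\le c$ be largest with $N(i,y-1)\le K$, and let $B$ be the cross block with top $\tau=(c,y^i)$. In case {\rm(iii)}, let $z$ be least with $K<|\id{(c^i,z)}|$, and let $B$ be the block with top $\tau=(c^i,z)$. In either case, along a subsequence, some optimal ideal of size $K$ consists of $\id\tau\setminus B$ and at most $|B|$ other elements.
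\end{lemma}

\begin{proof}
We have $|\id\tau|-|B|\le K\le|\id\tau|$, and $\tau/c\to(1,\eta)$ where $\eta$ is the point of concentration. We apply Lemma \ref{fill} with $E=I\setminus\id\tau$. Condition (a) is clear. Condition (c) holds because $z/c\to1-u<0.3$. Call an element of $I$ \emph{heavy} if its rank is at least $|\tau|-b^{1/3}$. For (b), it suffices to show that all heavy elements are $\le\tau$. They have the form $(c,\nu)$ with $\nu/c\to\eta$.

In case (ii), let $s=\nu_1-\nu_i=o(b)$. Then
$$N(i,\nu_1)-O(s^2b^{i-2})\le|\id\nu|\le N(i,y).$$
If $\nu_1>y$, this gives $1\le\nu_1-y=O(s^2/b)=o(s)$. Thus $s\gg\sqrt b$ and $|\nu|\le i\nu_1-s\le iy-s/2$, so the element is not heavy.

In case (iii), put $\kappa=u^{1-i}-1$. Then $\kappa<1$, and $\kappa<1/2$ if $i=2$. For $d\ge0$, write $\tau(d,z')=(c,(c-d)^{i-1},z')$. The ideal it generates has size $N(i,c-d)-N(i,c-d-z'-1)$. So when $d$ and $z'-z$ are $o(b)$,
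\begin{align}
|\id{\tau(d,z')}|&=|\id\tau|+|B|\big((1+o(1))(z'-z)-(\kappa+o(1))d\big),\label{cost}\\
w(\id{\tau(d,z')})&=(1+o(1))\,\Pi_1\Pi_{i-1}\,q^{|\tau|+z'-z-(i-1)d}.\label{value}
\end{align}
A heavy element lies above $\tau(c-\nu_{i-1},\nu_i)$, so $\nu_i-z\le(\kappa+o(1))(c-\nu_{i-1})$ by \eqref{cost}. Its rank is at most $|\tau|+(\nu_i-z)-(c-\nu_{i-1})$. It follows that all its entries are within $O(b^{1/3})$ of those of $\tau$.

Since $w(I)\ge w(\id{\tau(0,z-1)})$, the heavy elements carry all but $o(w(I))$ of the weight. Let $c-d$ and $z'$ be the largest values of $\nu_1$ and $\nu_i$ among them. They all lie below $\tau(d,z')$, so \eqref{value} gives
$$z'-z\ge(i-1)d-1.$$
An element $(c,\zeta)$ of $\id{\tau(d,z')}\setminus I$ lies below neither of the heavy elements attaining these two maxima. So $\zeta_1$ and one other entry of $\zeta$ are confined to intervals of length $O(b^{1/3})$. There are $o(|B|)$ such elements, and \eqref{cost} gives
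$$z'-z\le(\kappa+o(1))d+o(1).$$
If $z'>z$, the last inequality forces $d\ge2$, and then the two inequalities contradict the bounds on $\kappa$. Hence $z'\le z$, as required.
\end{proof}

\section{The Structure of Optimal Ideals}\label{sec:structure}

An ideal of $P_{i+1}(c,b)$ is \emph{terraced} if $[c,b]$ can be cut into consecutive intervals, with strictly decreasing nonnegative \emph{levels}, in the following way. Over an interval $[x,x']$ of level $p$, the ideal contains all elements with last entry less than $p$, none with last entry greater than $p$, and at most $N(i-1,x-p)$ with last entry $p$.

An ideal of size $K$ is \emph{sliced} if it lies in $\Sigma$ and contains all $(c,\nu)$ with $\nu_1<y$, where $y\le c$ is largest with $N(i,y-1)\le K$. It then has at most $N(i-1,y)$ other elements.

\begin{theorem}[Structure Theorem for Optimal Ideals]\label{structure}
Let $1\le i<a$ and assume \eqref{standing}. For all large terms, $Q$ has an optimal ideal of size $K$ contained in $Q^\circ$. If $i\ge2$, then along a subsequence it can be chosen to be
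\begin{enumerate}
\item[(I)] terraced, with all levels $o(b)$, except that the first interval may be $\{c\}$ with a level $z$ such that $\lim(1-z/c)^i>1/2$; or
\item[(II)] sliced, with $\lim y/c>1-1/i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We induct on $i$. For $i=1$ we have $K\le c+1$, and an initial part of the chain $\Sigma$ is optimal by the chain bound. Let $i\ge2$. It is enough to prove the second assertion. After subtracting $\beta_1$ from all entries, the induction hypothesis gives the following.

\smallskip
\noindent$(*)$ \emph{Let $c\le x\le x'\le b+1$, and let $\beta$ be a tail of height $o(b)$. Let $U$ be an ideal of the poset of weakly decreasing vectors with first entry in $[x,x']$ and tail $\ge\beta$. If $|U|\le N(i-1,x-\beta_1)$, then $w(U)\le q^{|\beta|}w(U')$ for an ideal $U'$ of $P_i^{\beta_1}(x,x')$ of the same size.}
\smallskip

Consider the elements of an ideal whose first entry lies in $[x,x']$ and whose tail lies in a given upper set of tails. We can \emph{split them by minimal tails}: list the minimal tails of the upper set, and assign each element to the first one below its own tail. Each part is then an ideal of the kind considered in $(*)$.

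Choose $I$ with as many full blocks as possible, and apply Lemma \ref{shape}.

\smallskip
\emph{Case 1:} $I$ is flat.
\smallskip

Cut $[c,b]$ into the maximal intervals $[x,x']$ on which the set $\mathcal T$ of tails of full blocks is constant. The numbers $p=|\mathcal T|$ are $o(b)$, and they strictly decrease from one interval to the next. We rebuild $I$ inside $Q^\circ$ over each interval, without increasing its size or decreasing its weight. ``Negligible'' will mean negligible relative to $ix$.

List $\mathcal T$ as $\beta^0,\dots,\beta^{p-1}$ by increasing height, so that $|\beta^j|\le j$. Replace the tail $\beta^j$ by the tail $j$ in all elements with $\lambda_i\ge j$. This fills the blocks with tails $0,\dots,p-1$ and lowers no rank. The elements with tail $\beta^j$ and $\lambda_i<j$ are left over. They are negligible, and their heads form an ideal of $P_i^{j'}(x,x')$, where $j'=\beta^j_1\le p$.

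Let $M$ consist of these leftover elements and the elements of $I$ in the non-full blocks of the interval. Every minimal tail outside $\mathcal T$ has height at most $p$. Suppose that the interval has $h$ dense blocks; by flatness, $h=o(b)$. By Lemma \ref{flat}, the part of $M$ outside them is negligible, their first entries equal $x$, and their tails are minimal outside $\mathcal T$. Moreover, these tails belong to full blocks of the preceding interval, if there is one. The level of that interval is therefore at least $p+h$. There are three possibilities.

First, let $h\ge2$. Then each dense block has density tending to $1$. For otherwise, by Lemma \ref{flat}(i), we would gain by emptying it and all blocks above it, and filling another dense block. Hence some head of rank $ix-o(b)$ occurs in $I$ in two dense blocks. Discard $M$. For $0\le j<h$, attach the tail $p+j$ to each head that has last entry at least $p+j$ and occurs in $I$ in more than $j$ of the dense blocks. A head with last entry at least $p+h$ that occurs $f$ times now has its weight multiplied by $q^p+\dots+q^{p+f-1}$, in place of at most $fq^p$. The gain is at least $q^{ix-o(b)}$, and all that is lost is negligible. So the weight strictly increases.

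Second, let $h\le1$ and $|M|\ge|B(x,p)|$. Replace $M$ by $B(x,p)$. The elements of $I$ in the dense block, if any, with $\lambda_i\ge p$ are matched by elements of $B(x,p)$ other than its top. The top outweighs the rest of $M$.

Third, let $h\le1$ and $|M|<|B(x,p)|=N(i-1,x-p)$. Split the elements in non-full blocks by minimal tails, and apply $(*)$ to each part. By Lemma \ref{absorb}, the resulting ideals and the ideals of leftover heads can be merged into one ideal of $P_i^p(x,x')$. Attach the tail $p$ to it. All the tails replaced have height at most $p$, so no weight is lost.

The sets built over the various intervals together form an ideal of $Q^\circ$. As $I$ is optimal, the first possibility never occurs, and this ideal is optimal of size $K$. It is of type (I).

\smallskip
\emph{Case 2:} $I$ is concentrated.
\smallskip

Replace $I$ by the ideal given by Lemma \ref{conc}. Its elements outside $\id\tau\setminus B$ number at most $|B|$. Divide them into $U_0$, the part in $\Sigma$; $U_1$, the part with first entry greater than $c$; and $U_2$, the part with first entry $c$ outside $Q^\circ$. Split $U_2$ by minimal tails. These tails $\beta$ have $|\beta|\le2$ and $\beta_1\le1$.

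Suppose we are in case (iii) of Lemma \ref{shape}. Then $U_0$ is an ideal in a translate of $P_{i+1}(c-z,c-z)$, of size at most $N(i-1,c-z)$. By the induction hypothesis, it can be replaced by an ideal of $B$. The heads of $B$ form $P_i^z(c,c)$, and $z\ge2$. So by $(*)$ and Lemma \ref{absorb}, this ideal can absorb the parts of $U_2$. Finally, $(*)$ replaces $U_1$ by an ideal of $P_i(c+1,b)$ with tail $0$. The result is terraced, with level $z$ over $\{c\}$ and level $0$ elsewhere. It is of type (I).

Suppose we are in case (ii) of Lemma \ref{shape}. Then $U_0=\{c\}\times X$ for an ideal $X$ of $P_i(y,c)$. Raise the first entries in $U_2$ to $c+1$. Since $|B|\le N(i-1,c)$, statement $(*)$ applies to $U_1$ and to each part of $U_2$. It bounds the weight of each by $q^2w(U')$, where $U'$ is an ideal of the same size in $P_i^j(c+1,b+1)$ and $j\le1$.

Subtract $d=\max\{c+1-y,\,b+1-c\}$ from all entries in $U'$. By Lemma \ref{absorb}, the result can be absorbed by $X$, and it contributes at least $q^{c-id}w(U')$ to the weight in $Q$. Since $\lim y/c>1-1/i$ and $\gamma<1+1/i$, we have $c-id\to\infty$. So no weight is lost, and we obtain an optimal ideal of type (II).
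\end{proof}

\section{Higher Weights of the Grassmann Code $C(\ell,m)$}

Deleting the first entry identifies $P_{i+1}(b,b)$ with $L(i,b)$. So Theorem \ref{structure} applies to ideals of every size $K$ in $L(i,b)$, for $i\ge2$ and $b\to\infty$. Along a subsequence, it gives an optimal ideal of one of two types.
\begin{enumerate}
\item[(I$'$)] The ideal lies between $\{\lambda_i<z\}$ and $\{\lambda_i\le z\}$, where $\lim(1-z/b)^i>1/2$. In particular $K<N(i,b)/2$.
\item[(II$'$)] The ideal consists of $L(i,y-1)$ and an optimal ideal of $P_i(y,b)$ of size at most $N(i-1,y)$. Here $y\le b$ is largest with $N(i,y-1)\le K$, and $\lim y/b>1-1/i$.
\end{enumerate}

\begin{theorem}\label{main}
For every $\ell\ge1$ there is $m_0(\ell)$ such that, for all $m\ge m_0(\ell)$ and all prime powers $q$,
$$
d_r(C(\ell,m))=n-H_\ell(0,m-\ell;k-r)\qquad(0\le r\le k).
$$
For $\ell\le2$ this holds for all $m$.
\end{theorem}

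\begin{proof}
By Corollary \ref{reduction}, we must compare $F$ and $H$. Clearly $F_1=H_1$. Inductively, each finite number in \eqref{R1}--\eqref{R3} is the weight of an ideal of size $K$. In \eqref{R1} the ideal lies in the slice $c$, and in \eqref{R2} it contains that slice. In \eqref{R3}, its elements with last entry $0$ form $P_{a-1}(c,x)$ together with an ideal of $P_{a-1}(x+1,b)$. Its other elements form the translate by $(1^a)$ of an ideal of $P_a(\max\{c-1,0\},x-1)$. Hence $H_a\le F_a$. For $a=2$, every nonempty ideal has the last form, with $x$ its largest first entry. So $F_2=H_2$, by induction on $b$.

We now prove by induction on $a$ that $F_a(c,b;K)=H_a(c,b;K)$ for all large terms of any sequence with $b\to\infty$, provided that either
$$
\text{(A)}\quad\liminf c/b>1-1/a\ \text{ and }\ K\le N(a-1,c),\qquad\text{or}\qquad\text{(B)}\quad c=0 .
$$
Let $a\ge3$. As usual, it suffices to argue along a subsequence.

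For (A), apply Theorem \ref{structure} with $i=a-1$. A sliced optimal ideal has weight $q^cF_{a-1}(0,c;K)$, which equals \eqref{R1} by (B) for $a-1$. In a terraced ideal, the elements with last entry $p$ over an interval $[x,x']$ of level $p$ form a translate of an ideal of $P_{a-1}(x-p,x'-p)$. Statement (A) for $a-1$ applies to this ideal. Now use \eqref{R3} once for each value $p=0,1,\dots$ of the last entry, cutting just after the intervals of level greater than $p$. This shows that the weight is at most $H_a(c,b;K)$.

For (B), take $i=a$. In type (I$'$), use \eqref{R3} $z$ times with $x$ as large as possible, then once with $x=-1$, and apply (B) for $a-1$. In type (II$'$), use \eqref{R2} $y$ times and apply (A).

Statement (B) for $a=\ell$ excludes any sequence of counterexamples to the theorem with $m\to\infty$, whatever the values of $q$ and $r$.
\end{proof}

The recursion has $O(\ell m^2k)$ relevant arguments, and $O(mk)$ terms for each. This gives the operation count stated in the Introduction. For $m<m_0(\ell)$, Corollary \ref{reduction} involves only a bounded number of ideals. So for each fixed $\ell$, the weight hierarchy can be computed in time polynomial in $m$ and $\log q$.

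\begin{corollary}\label{stable}
Let $\ell\ge2$, let $m$ be large in terms of $\ell$, and let $q$ be arbitrary. Let $n'$, $k'$ and $d_r'$ be the parameters of $C(\ell-1,m-1)$. Then
$$
d_r=q^{m-\ell}d_r'\quad\text{and}\quad n-d_{k-r}=n'-d'_{k'-r}\qquad(0\le r\le k').
$$
Moreover, if $k/2\le\binom s\ell\le k$, then $d_{k-\binom s\ell}=n-{s\brack\ell}_q$.
\end{corollary}

\begin{proof}
Let $b=m-\ell$. Theorem \ref{structure}, with $a=\ell+1$, $i=\ell-1$ and $\sigma=(b,0^\ell)$, shows that $L(\ell,b)$ has an optimal ideal of size $r\le k'$ inside $L(\ell-1,b)$. This gives the second identity.

For sizes $K\ge k/2$, only type (II$'$) is possible. If $K=\binom s\ell$, the ideal is $L(\ell,s-\ell)$. If $K=k-r$ with $r\le k'$, then $y=b$. So the $r$ omitted elements lie in the slice $b$, which is a copy of $L(\ell-1,b)$ with weights multiplied by $q^b$. This gives the first identity.
\end{proof}

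\section{Higher Weights of the Grassmann Code $C(3,m)$}

Write the elements of $L(3,m-3)$ as $(x,y,z)$. By the order $zyx$ we mean the lexicographic order that compares $z$ first, then $y$, then $x$, and similarly for other arrangements of the letters. Given $K$, let $c\le m-3$ be largest with $\binom{c+2}3\le K$. Let $I_1,\dots,I_6$ consist of the first $K$ elements in the following six orders.
\begin{enumerate}
\item[(1)--(4)] The orders $zyx$, $zxy$, $xzy$ and $xyz$.
\item[(5)] First the elements with $x<c$, then the others, each group in the order $zxy$.
\item[(6)] First the elements with $x<c$, then the remaining ones with $z=0$, then the others, each group in the order $xzy$.
\end{enumerate}
All six sets are ideals, and they do not depend on $q$.

\begin{theorem}\label{three}
There is an absolute constant $m_1$ such that for $m\ge m_1$, every prime power $q$, and $0\le r\le k$, we have, with $K=k-r$,
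$$
d_r(C(3,m))=\min_{1\le j\le6}\Big({m\brack3}_q-\sum_{(x,y,z)\in I_j}q^{x+y+z}\Big).
$$
\end{theorem}

\begin{proof}
Again we argue along a sequence with $b=m-3\to\infty$. For $L(2,b')$ with $b'\to\infty$, the types (I$'$) and (II$'$) and the chain bound show that an initial segment of one of the two lexicographic orders is optimal. So for $L(3,b)$, type (I$'$) leads to $I_1$ or $I_2$. In type (II$'$), we are left with an optimal ideal $I$ of $P_3(c,b)$, to which Theorem \ref{structure} applies with $i=2$. If $I$ is sliced, we obtain $I_3$ or $I_4$. Assume that it is terraced.

The block $B(c+\alpha,z)$ is now a chain, with ranks from $c+\alpha+2z$ to $2c+2\alpha+z$. Call $2\alpha+z$ its \emph{value}, and call the block \emph{upper} if $z\ge1$. By the chain bound, we may assume that over an interval $[x,x']$ of level $p$, the elements with last entry $p$ all lie in $B(x,p)$. Then at most one block is partly filled. For if there were two, we would gain by moving an element from the one that ends lower to the other.

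Let $M$ be the number of full blocks, and $s$ the number of those with $z=0$. Since $|I|\le N(2,c)$, the bounds on the levels give $M\le c/2+o(b)$.

\smallskip
\emph{Case 1:} $M\ge2s$, or $M=2s-1$ and no block with $z=0$ is partly filled.
\smallskip

We claim that a full block of value $e$ is preceded by at least $e$ full blocks of smaller value. For an upper block this holds because $(\alpha+1)(z+1)-1\ge2\alpha+z$. Now let $z=0$ and $e=2\alpha>0$. If some full upper block has value at least $e$, then lowering its $z$ towards $1$, and then its $\alpha$, leads to a full upper block of value $e-1$. That block and those below it suffice. Otherwise, the number of full blocks of smaller value is $M-(s-\alpha)\ge s-1+\alpha\ge e$.

So we can number the full blocks $0,\dots,M-1$ so that the $j$th has value at most $j$. Move its top $c-j+1$ elements to $B(c,j)$. No rank decreases, and the elements left over have rank less than $c+2M$. The partly filled block has value at most $M$, by the same count if it is upper, and because $M\ge2s$ if it is not. In particular, it starts at rank at most $c+2M$.

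Place its elements in $B(c,M)$, followed by the leftover elements. If they all fit, no weight is lost. If they do not, take all of $B(c,M)$. Its top is not needed to match the partly filled block, and outweighs all elements of rank less than $c+2M$. Thus an initial segment of $P_3(c,b)$ in the order $xzy$ is optimal.

\smallskip
\emph{Case 2:} Case 1 does not hold, and $c+s\le b$.
\smallskip

At most $s-1$ upper blocks meet $I$. Suppose that some do, so that $s\ge2$. In increasing order, their values are at most $1,3,\dots,2s-3$. So their total weight is at most $\Pi_2q^{2c+2s-3}<q^{2c+2s}$. By optimality, the elements of $I$ in them are too few to complete $B(c+s,0)$. They form an ideal of $\{z\ge1\}$ with least rank $c+2\le c+s$, so by the chain bound they can be appended to that block without loss. Thus an initial segment of $P_3(c,b)$ in the order $zxy$ is optimal.

\smallskip
These two cases give $I_3$ and $I_5$. If neither holds, then $I$ contains all elements with $z=0$ but, as $M<2s$, not all those with $z=1$. Its part with $z\ge1$ is a translate of an optimal ideal of $P_3(c-1,b-1)$ of the same form, to which Case 1 or Case 2 applies. This gives $I_6$ or $I_5$.
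\end{proof}

\begin{remark}
The four lexicographic orders alone do not suffice. Let $b$ be large and $K=N(3,b-2)+2b+1$. Then $I_5=L(3,b-2)\cup\id{(b,b,0)}$. The ideals $I_1$ and $I_2$ have no element of rank within $\sqrt b$ of $3b$. The ideal $I_4$ adds to $L(3,b-2)$ only elements of rank $b+O(\sqrt b)$. Finally,
$$w(I_5)-w(I_3)=q^{2b}+q^b-q^{b+3}-q^{b+4}>0.$$
So $I_5$ is strictly better than $I_1,\dots,I_4$.

What remains open is the range $2\ell\le m<m_0(\ell)$ for $\ell\ge3$. We expect \eqref{mainformula} to hold for all $m\ge2\ell$, but we have not proved this.
\end{remark}

\end{document}
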